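\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theoremA}{Theorem A\!\!}
\newtheorem{theoremB}{Theorem B\!\!}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}

\title[Variance of Hecke eigenvalues over primes in short intervals]{The variance of sums of Hecke eigenvalues over primes in short intervals and a Hardy--Littlewood law, on average over $\GL_d$}
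\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bui, Keating and Smith predicted that, for an $L$-function of degree $d\geq2$, the variance of the sum of its coefficients over primes in a short interval has two regimes. They asked how this can arise when the coefficients have no Hardy--Littlewood correlations. We prove their prediction in every degree, in both regimes and with the lower order terms, on average over a family of cusp forms on $\GL_d/\Q$ of growing level. Neither the Riemann Hypothesis nor the Ramanujan conjecture is assumed. We also answer their question for these families: the correlation at shift $k$ has the negative bias $-d/(2k)$, which appears only when $k$ passes the transition point. The proofs rest on a reciprocity formula, in the trace formula of a division algebra, that exchanges the levels $Q$ and $X/Q$.
\end{abstract}

\maketitle

\section{Introduction}

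Let $\pi$ be a cuspidal automorphic representation of $\GL_d$ over $\Q$ whose central character is trivial on $\R_{>0}$. Write $\fq_\pi$ for its conductor and $\lambda_\pi(p)$ for its Hecke eigenvalues, and put
\[
\theta_\pi(x)=\sum_{p\leq x}\lambda_\pi(p)\log p .
\]
When $d\geq2$ this sum has no main term, and its fluctuations in short intervals are measured by
\[
V_\pi(X,h)=\int_X^{2X}\big|\theta_\pi(x+h)-\theta_\pi(x)\big|^2dx .
\]
Goldston and Montgomery \cite{GM} related the corresponding variance for the primes to Montgomery's pair correlation conjecture \cite{M2}. Montgomery and Soundararajan \cite{MS} derived its second term from the Hardy--Littlewood conjecture. Bui, Keating and Smith \cite{BKS} treated higher degrees by means of the ratios conjecture, and were led to the following prediction (see Remark \ref{rem:form} for the formulation).

\begin{conjecture}[Two regimes]\label{BKS}
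Let $d\geq2$. For $X^{\eps}\leq h\leq X^{1-1/d-\eps}$,
\begin{equation}\label{first}
V_\pi(X,h)=h\int_X^{2X}\log x\,dx+o(hX).
\end{equation}
For $X^{1-1/d+\eps}\leq h\leq X^{1-\eps}$,
\begin{equation}\label{second}
V_\pi(X,h)=h\int_X^{2X}\Big(d\log\frac xh+\log\fq_\pi+(1-\gamma_0-\log2\pi)d\Big)dx+o(hX),
\end{equation}
where $\gamma_0$ is Euler's constant.
\end{conjecture}

Neither formula is known for any $\pi$. They correspond to the pair correlation conjecture of Murty and Perelli \cite{MP} at height $T=X/h$. Even on the Generalized Riemann Hypothesis (GRH), that is available only for $X\ll T$; see \cite{M2,MP,Ru}. Analogues over function fields, in the limit of large field size, are proved in \cite{KR,HKR,Sa}.

The diagonal terms account for \eqref{first}, so \eqref{second} requires a large negative contribution from pairs of distinct primes. For the Riemann zeta-function this comes from the singular series $\mathfrak S(k)$, which behaves on average like $1-1/(2k)$ \cite{FG,MS}. For $d\geq2$, however, one expects
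\[
C_\pi(X,k):=\sum_{\substack{X<p\leq2X\\ p+k\ \mathrm{prime}}}\lambda_\pi(p+k)\overline{\lambda_\pi(p)}\log(p+k)\log p=o(X).
\]
The authors of \cite{BKS} suggested that these small terms must conspire, and raised the problem of understanding how.

In this paper we prove Conjecture \ref{BKS} on average over a family, for every $d\geq2$, and we determine the conspiracy.

The family is the analogue for $\GL_d$ of the one in the Barban--Davenport--Halberstam theorem. Fix a set $S=\{\ell_1,\ell_2\}$ of two primes. A \emph{level} is a lattice $L\subset\Z^d$ whose index $[L]$ is finite and prime to $\ell_1\ell_2$. Let $K_L$ be the subgroup of $\prod_{p\notin S}\GL_d(\Z_p)$ defined by the conditions $(1-g_p)\Z_p^d\subset L\otimes\Z_p$, and let $\vol K_L$ be the reciprocal of its index. If $\Z^d/L$ is cyclic of order $q$, then $K_L$ is conjugate to the usual group $K_1(q)$.

Fix a smooth function $W\geq0$, not identically zero, supported in $[\frac12,1]$. Fix also $f\in C_c^\infty(G^1)$, where $G^1=\{g\in\GL_d(\R):|\det g|=1\}$, such that $f(1)=1$ and $\tr\pi_\infty(f)\geq0$ for every generic irreducible unitary $\pi_\infty$. Any normalized convolution square $f_0*f_0^*$ will do. Our family consists of the cuspidal $\pi$ that are unramified twists of the Steinberg representation at $\ell_1$ and $\ell_2$, with the weights
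\[
\omega(\pi)=\sum_LW\Big(\frac{[L]}Q\Big)\omega_L(\pi),\qquad \omega_L(\pi)=\tr\pi_\infty(f)\,\vol K_L\,\dim\Big(\bigotimes_{p\notin S}\pi_p\Big)^{K_L}.
\]
We write $\E$ for the average with these weights. In effect, one picks a level of index about $Q$ and then a Hecke eigenform of that level. There are no harmonic weights. If $d=2$ and $f$ is a multiple of a pseudo-coefficient of a discrete series, the family consists of holomorphic newforms of a fixed weight.

Put $\kappa_d=12d/(9d+2)$ if $d$ is even. If $d$ is odd, with largest proper divisor $d'$, put $\kappa_d=2d/(d+d'+1)$. Then $\frac65\leq\kappa_d<2$, and $\kappa_d\to2$ as $d\to\infty$ through primes. In all of the theorems below $\eps_0>0$ is fixed, $Q\to\infty$, and
\begin{equation}\label{range}
2Q\leq X\leq Q^{\kappa_d-\eps_0},\qquad h_0=X^{1-1/d}Q^{1/d}.
\end{equation}
Up to a constant factor, $h_0$ is the point where the main terms of \eqref{first} and \eqref{second} meet when $\fq_\pi\asymp Q$. The number $c>0$, which may change from line to line, and the implied constants depend only on the fixed data.

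Theorems A1 and A2 give the variance in the two regimes.

\begin{theoremA}
Uniformly for $1\leq h\leq\min\{h_0,X^{1-\eps_0}\}$ we have
\[
\E\,V_\pi(X,h)=h\int_X^{2X}\log x\,dx+O\big(hX(h/h_0)^{1/2}\big)+O\big(hX^{1-c}\big).
\]
\end{theoremA}

\begin{theoremA}
Uniformly for $h_0\leq h\leq X^{1-\eps_0}$ we have
\begin{align*}
\E\,V_\pi(X,h)&=h\int_X^{2X}\Big(d\log\frac xh+\log\fq+(1-\gamma_0-\log2\pi)d\Big)dx\\
&\qquad+O\big(hX(h_0/h)^{1/2}\big)+O\big(hX^{1-c}\big).
\end{align*}
Here $\fq=\mathfrak cQ$, with $\mathfrak c$ the constant in \eqref{constant}, and $\log\fq=\E\log\fq_\pi+o(1)$.
\end{theoremA}

Theorems B1 and B2 give the correlations. Fix a real function $U\in C_c^\infty(0,\infty)$.

\begin{theoremB}
Uniformly for $1\leq H\leq\min\{h_0,X^{1-\eps_0}\}$ we have
\[
\E\sum_kU\Big(\frac kH\Big)\re C_\pi(X,k)\ll X(H/h_0)^{1/2}+X^{1-c}.
\]
\end{theoremB}

\begin{theoremB}
Uniformly for $h_0\leq H\leq X^{1-\eps_0}$ we have
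\[
\E\sum_kU\Big(\frac kH\Big)\re C_\pi(X,k)=-X\sum_kU\Big(\frac kH\Big)\frac d{2k}+O\big(X(h_0/H)^{1/2}+X^{1-c}\big).
\]
\end{theoremB}

So in degree $d$ the average $1-1/(2k)$ of the singular series is replaced by $0$ below $h_0$, and by $-d/(2k)$ above $h_0$.

Next we turn to the zeros $\frac12+i\gamma_\pi$ of $L(s,\pi)$, where $\gamma_\pi$ need not be real. Fix a real $\phi\in C_c^\infty(0,1)$ with $\int\phi^2=1$, let $\hat\phi(z)=\int\phi(v)e^{izv}dv$, and put
\[
\mathcal F_\pi(X,T)=\frac1{2\pi}\int_{-T}^T\Big|\sum_{\gamma_\pi}X^{i\gamma_\pi}\hat\phi(\gamma_\pi-t)\Big|^2dt .
\]
This is a smoothed form of Montgomery's pair correlation function.

\begin{theoremC}
Suppose that every $\pi$ with $\omega(\pi)\neq0$ is tempered, as is the case for holomorphic newforms. Then uniformly for $1\leq T\leq X$,
\[
\E\,\mathcal F_\pi(X,T)=\frac T\pi\min\big\{\log X,\ \log(QT^d)\big\}+O\big(T\sqrt{\log X}\big).
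\]
\end{theoremC}

All of these follow from a formula for a single pair of primes. Let $\chi$ run over the primitive Dirichlet characters, including $\chi=1$, and let $\ff$ denote the conductor of $\chi$. Put $s_p=1+p^{-1}+\dots+p^{1-d}$.

\begin{theoremD}
There are functions $b_\chi(t,y)$, defined in \eqref{bdef} and independent of $Q$ and $X$, such that for all primes $m,n\in[X,4X]$,
\[
\E\,\lambda_\pi(m)\overline{\lambda_\pi(n)}=s_m1_{m=n}-\sum_\chi\frac{\chi(m)\overline\chi(n)}{2\pi\sqrt{mn}}\int_{-\infty}^\infty b_\chi\Big(t,\frac{\sqrt{mn}}Q\Big)\Big(\frac mn\Big)^{it}dt+O\big(X^{-1-c}\big).
\]
For $y\geq1$ and any fixed $0<\sigma<d$ they satisfy
\begin{align}
b_\chi(t,y)&\ll_\eps\ff^\eps y^\sigma\big(\ff(1+|t|)\big)^{-d\sigma},\label{bbound}\\
b_1(t,y)&=\log^+\frac y{\mathfrak c|t/2\pi|^d}+O\bigg(\min\Big\{\frac y{|t|^d},\frac{|t|^d}y\Big\}^{1/4}+|t|^{-1/2}\bigg).\label{basymp}
\end{align}
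\end{theoremD}

\begin{remark}
Theorem D uses nothing about zeros of $L$-functions. To sum it over primes with a power saving we use the recent theorem of OpenAI \cite[Theorem 1.1]{O}: \emph{no Dirichlet $L$-function, including $\zeta(s)$, vanishes in $\re s>7/8$}. If one uses only the Siegel--Walfisz theorem, both regimes are still obtained, in a narrower range of $X$ (Remark \ref{rem:SW}).
\end{remark}

\begin{remark}
We adapt Hooley's device of switching to the complementary divisor \cite{Ho}. For Dirichlet characters it gives the Montgomery--Hooley theorem \cite{M1,Ho} and the asymptotic large sieve of Conrey, Iwaniec and Soundararajan \cite{CIS}. The closest earlier results concern zeros of bounded height, on GRH, with $X$ up to almost the square of the conductor. They are due to Chandee, Lee, Liu and Radziwi\l\l\ \cite{CLLR} for $d=1$, and to Chandee, Klinger-Logan and Li \cite{CKL} for $d=2$. The latter work is based on Petersson's formula, as is the asymptotic large sieve of Iwaniec and Li \cite{IL}. For general $d$, large sieve upper bounds may be found in \cite{PT}.

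We work in a division algebra $D$, where a prime $p$ is replaced by the elements of norm $p$. The one-dimensional representations of $D^\times$ supply a singular series, whose generating function is essentially $\zeta_D(u)\zeta(1+u)$. This mirrors the factor $\zeta(u)\zeta(1+u)$ in $\sum_k\mathfrak S(k)k^{-u}$. The leading pole, at $u=d$, cancels when we restrict to cusp forms. The singularity at $u=0$ survives, and it produces the bias $-d/(2k)$.
\end{remark}

\begin{remark}\label{rem:form}
In \cite{BKS} the integral is over $[1,X]$ and prime powers are included. For tempered $\pi$ the prime powers have variance $O\big((h^2+hX^{1/2})X^\eps\big)$, so they are negligible. Formula \eqref{second} is the dyadic form of Theorem C1 there. Formula \eqref{first} corresponds to $hX(\log X-1)$ on $[1,X]$, whereas Theorem C2 there has $-(3+8\log2)/6$ in place of $-1$. The latter value is what results from treating $\log x$ as constant on dyadic intervals. Theorem A1 confirms the value $-1$. We stress that our results need the average over the family: Conjecture \ref{BKS} for a fixed $\pi$ remains open.
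\end{remark}

\section{Auxiliary lemmas}

Let $D$ be the central division algebra over $\Q$ with invariants $1/d$ at $\ell_1$, $-1/d$ at $\ell_2$, and $0$ elsewhere. Let $\nu$ be its reduced norm, $\mathcal O$ a maximal order, $G=D^\times$, $K_p=\mathcal O_p^\times$ and $K=\prod_pK_p$. We identify $D\otimes\R$ with $M_d(\R)$, and $\mathcal O_p$ with $M_d(\Z_p)$ for $p\notin S$. We regard $K_L$ as a subgroup of $K$ by adjoining $K_{\ell_1}\times K_{\ell_2}$. For the basic facts about maximal orders see \cite{Re}.

Each $K_p$ has volume $1$. On $\GL_d(\R)$ the measure $dg$ is $|\det g|^{-d}$ times Lebesgue measure, and $G^1$ has the quotient of this by $dy/y$, where $y=|\det g|$.

Put $\zeta_p(u)=(1-p^{-u})^{-1}$ and $\zeta_\infty(u)=\pi^{-u/2}\Gamma(u/2)$. The zeta-function of $\mathcal O$ is
\[
\zeta_D(u)=\prod_{\ell\in S}\zeta_\ell(u)\prod_{p\notin S}\zeta_{D,p}(u),\qquad \zeta_{D,p}(u)=\sum_{L\subset\Z_p^d}[L]^{-u}=\prod_{j=0}^{d-1}\zeta_p(u-j).
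\]
A superscript $S$ means that the Euler factors at $S$ are removed. We write $\beta_p=\zeta_{D,p}(d)$ and $N=(\ell_1\ell_2)^{d-1}$.

At any place $v$, a Schwartz function $\Phi$ on $M_d(\Q_v)$ and its self-dual Fourier transform satisfy, in the sense of meromorphic continuation \cite{GJ},
\begin{equation}\label{LFE}
\int\Phi(Y)|\det Y|^{u-d}dY=\mathcal G_v(u)\int\hat\Phi(Y)|\det Y|^{-u}dY,\qquad\mathcal G_v(u)=\prod_{j=0}^{d-1}\frac{\zeta_v(u-j)}{\zeta_v(1+j-u)}.
\end{equation}
We view $\chi$ as an id\`ele class character, with $\chi_p(p)=\chi(p)$ for $p\nmid\ff$.

\begin{lemma}\label{split}
For $p\notin S$ and $\re u>d$ let
\[
Z_p(u,\chi)=\sum_{L\subset\Z_p^d}[L]^{d-u}\int_{K_L}\chi_p(\det g)\,dg.
\]
If $p^e\,\|\,\ff$ with $e\geq1$, then $Z_p(u,\chi)=\zeta_{D,p}(u)\beta_pp^{-edu}$. If $p\nmid\ff$, then
\[
Z_p(u,\chi)=\zeta_{D,p}(u)\Pi_p(u),\qquad\Pi_p(u)=\sum_{k=0}^d\zeta_p(1)\cdots\zeta_p(k)\,p^{-k(1+u)}.
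\]
Moreover $\Pi_p(0)=\beta_p$.
\end{lemma}

\begin{proof}
Let $M=\Z_p^d/L$ and $\rho=\dim M/pM$. The group $K_p$ acts transitively on the surjections $\Z_p^d\to M$, with stabilizer $K_L$. Hence
\[
\vol K_L=|\mathrm{Surj}(\Z_p^d,M)|^{-1}=[L]^{-d}\zeta_p(d-\rho+1)\cdots\zeta_p(d).
\]
Putting $L$ in diagonal form, we see that $\chi_p\circ\det$ is trivial on $K_L$ exactly when $L\subset p^e\Z_p^d$. This gives the first assertion.

Now let $p\nmid\ff$. The quantity $[L]^d\vol K_L$ depends only on $\rho$, so it is a linear combination of the Gaussian binomial coefficients $\binom\rho k_p$ with $0\leq k\leq d$. The $k$th of these counts the lattices of index $p^k$ containing $L+p\Z_p^d$. It follows that $Z_p/\zeta_{D,p}$ is a polynomial in $p^{-u}$ of degree at most $d$.

On the other hand, $Z_p$ is the sum of $|M|^{d-u}/|\mathrm{Aut}\,M|$ over the abelian $p$-groups $M$ of rank at most $d$. The restriction on the rank does not affect groups of order at most $p^d$. Without it, the sum is $\zeta_{D,p}(u)\prod_{j\geq1}\zeta_p(u+j)$ by \cite{CL}. Euler's expansion of the last product, truncated at degree $d$, is $\Pi_p(u)$. The value of $\Pi_p(0)$ follows by induction on $d$.
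\end{proof}

\begin{lemma}\label{ram}
For $\ell\in S$ and $\re u\geq d$ let $Z_\ell(u,\chi)=\int_{K_\ell}|\nu(1-g)|_\ell^{u-d}\chi_\ell(\nu g)\,dg$. Then
\[
Z_\ell(u,\chi)=\zeta_\ell(u)\zeta_\ell(d)\times\begin{cases}1-2\ell^{-d}+\ell^{-d-u}&\text{if }\ell\nmid\ff,\\ (1-\ell^{u-d})\ell^{(d-1-ed)u}&\text{if }\ell^e\,\|\,\ff,\ e\geq1.\end{cases}
\]
\end{lemma}

\begin{proof}
For $j\geq1$ the subgroup $K_{\ell,j}=\{g:|\nu(1-g)|_\ell\leq\ell^{-j}\}$ has volume $\zeta_\ell(d)\ell^{-jd}$, and its image under $\nu$ is $1+\ell^{\lceil j/d\rceil}\Z_\ell$. On $K_\ell$ we have
\[
|\nu(1-g)|_\ell^w=1+(1-\ell^w)\sum_{j\geq1}\ell^{-jw}1_{K_{\ell,j}}(g).
\]
Integrating and summing the geometric series gives the lemma.
\end{proof}

For $g\in\GL_d(\R)$ put $\Delta(g)=|\det(1-g)|\,|\det g|^{-1/2}$.

\begin{lemma}\label{arch}
Let $\psi\in C_c^\infty(\GL_d(\R))$ with $\psi(1)=1$, and let
\[
I(u,t)=\int\psi(g)\Delta(g)^{u-d}|\det g|^{-it}dg\qquad(\re u\geq d,\ t\in\R).
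\]
Then $I(u,t)/\prod_{j=0}^{d-1}\zeta_\infty(u-j)$ is entire in $u$. The function $I^\flat=I/\mathcal G_\infty$ has poles only at positive integers, and $I^\flat(0,t)=1$. In any fixed vertical strip, at distance at least $\frac14$ from the positive integers, we have $I^\flat(u,t)\ll(1+|u|)^{O(1)}$ for $|t|\leq1$, and
\[
I^\flat(u,t)=\Big|\frac t{2\pi}\Big|^{-du}\Big(1+O\big((1+|u|)^{O(1)}|t|^{-1}\big)\Big)\qquad(|t|\geq1).
\]
\end{lemma}

\begin{proof}
By the QR decomposition,
\[
\int\Phi(Y)|\det Y|^{u-d}dY=\int_{\R^d}\Phi^\natural(a)\prod_{j=0}^{d-1}|a_j|^{u-j-1}da,
\]
where $\Phi^\natural$ is a Schwartz function, even in each variable, that depends continuously on $\Phi$. So this integral is an entire multiple of $\prod_j\zeta_\infty(u-j)$. In a vertical strip, away from the poles, it is bounded by a Schwartz seminorm of $\Phi$.

We put $g=1-Y$ and apply this to $\Phi(Y)=\psi_u(Y)|\det(1-Y)|^{-it}$, where $\psi_u(Y)=\psi(1-Y)|\det(1-Y)|^{-(u+d)/2}$. By \eqref{LFE}, $I^\flat(u,t)=\int\hat\Phi(Z)|\det Z|^{-u}dZ$. This proves everything except the last formula.

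For $|t|\geq1$, replacing $Z$ by $tZ/2\pi$ gives
\[
I^\flat(u,t)=\Big|\frac t{2\pi}\Big|^{d^2-du}\int|\det Z|^{-u}\int\psi_u(Y)e^{-it(\log|\det(1-Y)|+\tr YZ)}\,dY\,dZ .
\]
The gradient of the phase in $Y$ is $Z-(1-Y)^{-1}$. Take a cutoff in $C_c^\infty(\GL_d(\R))$ that equals $1$ near the set of inverses of the support of $\psi$. After multiplication by one minus this cutoff, the inner integral is $\ll_A(1+|u|)^{O_A(1)}|t|^{-A}$ in every Schwartz seminorm, by integration by parts.

On the support of the cutoff $|\det Z|^{-u}$ is smooth. There the phase has the single critical point $(Y,Z)=(0,1)$, at which it vanishes. The Hessian has determinant $\pm1$ and signature $0$, because its $ZZ$ block is zero and its $YZ$ block is a permutation matrix. Stationary phase in $2d^2$ variables completes the proof.
\end{proof}

\section{A reciprocity formula for $\GL_d$}

\subsection{The trace formula}

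By the global Jacquet--Langlands correspondence \cite[Theorem 5.1]{Ba}, the automorphic representations $\pi'$ of $G$ occur with multiplicity one. They correspond injectively to discrete automorphic representations $\pi$ of $\GL_d$, with $\pi'_v=\pi_v$ outside $S$. Every cuspidal $\pi$ that is square-integrable at $S$ occurs. We need two consequences.

First, by \cite{MW}, the Satake parameters of $\pi$ are those of a cusp form on $\GL_{d/k}$, for some $k\mid d$, multiplied by $p^{(k-1)/2},\dots,p^{(1-k)/2}$. The case $k=d$ gives the characters $\chi\circ\nu$. The Satake parameters of a cusp form are at most $p^{1/2}$ in modulus \cite{JS}, and at most $p^{7/64}\leq p^{1/6}$ on $\GL_2$ \cite{KS}. So if $\pi'$ is not a character and is unramified at $p\notin S$, then
\begin{equation}\label{theta}
\lambda_\pi(p)\ll p^\vartheta,\qquad\text{where }\kappa_d=\frac{2d}{d+1+2\vartheta}.
\end{equation}
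Explicitly, $\vartheta=d/4-1/3$ for even $d$, and $\vartheta=d'/2$ for odd $d$.

Secondly, suppose that $\pi'_\ell$ has a $K_\ell$-fixed vector for both $\ell\in S$. Then $\pi'_\ell$ is an unramified character, and $\pi_\ell$ has the cuspidal support of an unramified twist of the Steinberg representation. Being unitary, $\pi_\ell$ is either that twist or a character \cite[Chapter XI]{BW}. In the first case $\pi$ is cuspidal, and in the second it is a character. So these $\pi'$ correspond exactly to the members of our family, together with characters.

Let $R$ be the regular representation of $G(\A)$ on the compact quotient $\mathcal X=G(\Q)8^\Z\backslash G(\A)$, where $8$ is a scalar at the real place. For $\varphi\in C_c^\infty(G(\A))$ put
\[
\Tr\varphi=\frac{\tr R(\varphi)}{d\log8}=\frac1{d\log8}\int_{\mathcal X}\sum_{\gamma\in G(\Q)8^\Z}\varphi(x^{-1}\gamma x)\,dx .
\]
We write $\Tr=\Tr^0+\Tr^\sharp$, where $\Tr^0$ is the contribution of the characters.

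We use only products $\varphi=\varphi_\infty\otimes\varphi_{\mathrm{fin}}$ with $\varphi_\infty$ supported in $\frac18<|\det|<8$ and $\varphi_{\mathrm{fin}}$ supported in $|\nu|=1/y$, for some $y\in[\frac14,4]$. Then only elements $\gamma\in G(\Q)$ contribute. The spectrum of $\mathcal X$ consists of the twists $\pi'\otimes|\nu|^{it}$, with $\pi'$ trivial on $\R_{>0}$ and $t\in(2\pi/(d\log8))\Z$. Poisson summation in $t$ gives
\begin{equation}\label{slice}
\Tr\varphi=\sum_{\pi'}\tr\pi'_{\mathrm{fin}}(\varphi_{\mathrm{fin}})\ \tr\int_{G^1}\varphi_\infty(y^{1/d}g)\pi'_\infty(g)\,dg .
\end{equation}
We extend $f$ to $f_1(g)=f(|\det g|^{-1/d}g)\,w(|\det g|)$, where $w\in C_c^\infty(\frac18,8)$ equals $1$ on $[\frac14,4]$.

By Eichler's theorem every right ideal of $\mathcal O$ is principal, and $\mathcal O$ has covolume $N^{d/2}$ in $M_d(\R)$. Counting ideals of bounded norm as lattice points therefore gives
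\[
\mathcal V:=\frac{\vol\mathcal X}{d\log8}=\vol(\mathcal O^\times\backslash G^1)=N^{d/2}\Res_{u=d}\zeta_D(u).
\]

If $\gamma\neq1$ contributes to $\Tr(f_1\otimes1_{K_L})$, then $\nu(1-\gamma)$ is a bounded integer divisible by $[L]$. It is non-zero because $D$ is a division algebra. So this trace equals $\mathcal V$ once $[L]$ is large, and it is always $O(1)$. The characters contribute $O([\hat\Z^\times:\nu(K_L)]\vol K_L)$, which is $O([L]^{1/d-d+\eps})$. Hence, for every level $L$,
\begin{equation}\label{massL}
\sum_\pi\omega_L(\pi)=\mathcal V+O([L]^{-1}).
\end{equation}
With $\tilde W(u)=\int_0^\infty W(x)x^{u-1}dx$, it follows that
\begin{equation}\label{mass}
\sum_\pi\omega(\pi)=\mathcal MQ^d\big(1+O(Q^{-1/2})\big),\qquad\mathcal M=\mathcal V\,\tilde W(d)\Res_{u=d}\zeta_D^S(u).
\end{equation}

\subsection{The complementary level}

Let $m,n\in[X,4X]$ be primes. Let $\tau_p$ be $p^{(1-d)/2}$ times the characteristic function of $K_p\,\mathrm{diag}(p,1,\dots,1)K_p$, and let $\tau_p^*(g)=\tau_p(g^{-1})$. If $m\neq n$, put $\tau=\tau_m\otimes\tau_n^*$. If $m=n$, put $\tau=\tau_m*\tau_m^*-s_m1_{K_m}$, which is supported on the double coset of $\mathrm{diag}(m,1,\dots,1,m^{-1})$. In both cases $\tau(1)=0$, and $\tau$ acts on the spherical vector of $\pi$ by $\lambda_\pi(m)\overline{\lambda_\pi(n)}-s_m1_{m=n}$.

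At the other finite places we use two functions. For $(q,\ell_1\ell_2)=1$ let $e_q=\sum_{[L]=q}1_{K_L}$. For $r=\ell_1^{j_1}\ell_2^{j_2}q$ let $e_r^*$ be the restriction of $e_q$ to the set where $|\nu(1-g_{\ell_i})|_{\ell_i}=\ell_i^{-j_i}$ for $i=1,2$. Then $e_r^*$ is a signed sum of $O(r^{d-1+\eps})$ characteristic functions of open subgroups of $K$. At the real place put
\[
F_\delta(g)=f_1(g)\,W(\Delta(g)/\delta).
\]
This function is smooth, and it vanishes identically unless $\delta\ll1$.

\begin{lemma}[Reciprocity]\label{recip}
If $Q$ is large and $X\geq2Q$, then
\[
\sum_{(q,\ell_1\ell_2)=1}W\Big(\frac qQ\Big)\Tr(f_1\otimes\tau\otimes e_q)=\sum_{r\ll X/Q}\Tr\big(F_{rQ/\sqrt{mn}}\otimes\tau\otimes e_r^*\big).
\]
\end{lemma}

\begin{proof}
All the $q$ and $r$ that occur are less than $X$, and so are prime to $mn$. We compare the two test functions at $g=x^{-1}\gamma x$. We may assume that $f_1(g_\infty)\tau(g)\neq0$, and that $g_p\in K_p$ for $p\neq m,n$. Then $\gamma\neq1$ and $|\nu\gamma|=m/n$. Also $g_m$ is integral, and all the minors of $g_n$ lie in $n^{-1}\Z_n$. Hence
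\[
M=n|\nu(1-\gamma)|=\sqrt{mn}\,\Delta(g_\infty)
\]
is a positive integer, and $M\ll X$. We must show that
\begin{equation}\label{switch}
\sum_qW(q/Q)e_q(g)=\sum_rW\big(M/(rQ)\big)e_r^*(g).
\end{equation}
Only divisors $q$ and $r$ of $M$ contribute. If $(M,mn)>1$, then $q\ll1$ and $M/r\geq X$, so both sides vanish.

Otherwise write $M=M_SM'$, where $M'$ is the part of $M$ prime to $\ell_1\ell_2$. The abelian group $\prod_{p\mid M'}\Z_p^d/(1-g_p)\Z_p^d$ has order $M'$, and $e_q(g)$ is the number of its subgroups of index $q$. By duality this is also the number of subgroups of index $M'/q$. So $e_q(g)=e_{M'/q}(g)=e^*_{M/q}(g)$ for $q\mid M'$. All the other terms vanish, and \eqref{switch} follows.
\end{proof}

\subsection{A bound for the trace norm}

For small $\delta$ the function $F_\delta$ is concentrated near the singular hypersurface $\det(1-g)=0$. We cut it into pieces supported on archimedean analogues of the groups $K_L$. Similar approximate subgroups appear in \cite{JN}.

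\begin{lemma}\label{tracenorm}
Uniformly for $0<\delta\ll1$ and all open subgroups $K'\subset K$, the operator $R(F_\delta\otimes1_{K'})$ has trace norm $O_\eps(\delta^{1-d-\eps})$.
\end{lemma}

\begin{proof}
Fix $\Phi\in C_c^\infty(\GL_d(\R))$ with $\int\Phi\,dg=1$. Then
\[
F_\delta=\int_{\GL_d(\R)}F_{\delta,b}\,db,\qquad F_{\delta,b}(g)=F_\delta(g)\Phi\big(b^{-1}(1-g)\big).
\]
The integrand vanishes unless $\|b\|\ll1$ and $|\det b|\asymp\delta$. Such $b$ have Haar measure $O(\delta^{1-d-\eps})$, because $|\det b|^{-1+\eps}$ is locally Lebesgue integrable. So it suffices to show that each $R(F_{\delta,b}\otimes1_{K'})$ has trace norm $O(1)$.

The function $Y\mapsto F_{\delta,b}(1-bY)$ has bounded support and bounded derivatives of each order, uniformly in $b$ and $\delta$. Fix a bump function $\rho_0\geq0$ supported in a sufficiently small ball about $0\in M_d(\R)$, and define $\rho(1-bY)=\rho_0(Y)$. Then $\int\rho\,dg\asymp\delta^d$. For $x=1-bY$ in the support of $\rho$, and $y=1-bY'$, we have
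\[
x^{-1}y=1-b(1-Yb)^{-1}(Y'-Y).
\]
So $\rho(x)F_{\delta,b}(x^{-1}y)$, as a function of $(Y,Y')$, also has uniformly bounded support and derivatives. Expanding it in a Fourier series on a fixed cube, we obtain
\[
\rho(x)F_{\delta,b}(x^{-1}y)=\sum_jc_ju_j(x)v_j(y),\qquad\sum_j|c_j|\ll1.
\]
After restriction to the two projections of the support, $u_j$ and $v_j$ are bounded by $1$ and are supported in a set of measure $O(\delta^d)$ inside a fixed compact subset of $\GL_d(\R)$. Putting $y=xg$ and integrating over $x$ gives
\[
F_{\delta,b}\otimes1_{K'}=\frac1{\vol K'\int\rho}\sum_jc_j\,(\check u_j\otimes1_{K'})*(v_j\otimes1_{K'}),\qquad\check u_j(x)=u_j(x^{-1}).
\]

If $\varphi$ is supported in a fixed compact set, the kernel $\sum_\gamma\varphi(x^{-1}\gamma y)$ has $O(1)$ non-zero terms, since $\mathcal X$ is compact. So $R(\varphi)$ has Hilbert--Schmidt norm $O(\|\varphi\|_2)$. Each convolution above therefore has trace norm $O(\delta^d\vol K')$, and the lemma follows.
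\end{proof}

\section{The singular series}

\subsection{The generating function}

Let $Z(u,\chi)=\prod_pZ_p(u,\chi)$, the product being over all primes. For $\re u\geq-\frac14$ we have $\Pi_p(u)/\zeta_p(1+u)=1+O(p^{-7/4})$. So Lemmas \ref{split} and \ref{ram} give
\begin{equation}\label{Z}
Z(u,\chi)=\zeta_D(u)\,\zeta^S(1+u)\,\ff^{-du}A(u,\chi),
\end{equation}
where $A(u,\chi)$ is holomorphic and $O(\ff^\eps)$ in the strip $-\frac14\leq\re u\leq d+\frac12$. Also $A(0,1)=\zeta^S(2)\cdots\zeta^S(d)$.

Let $I_\chi(u,t)$ be the integral in Lemma \ref{arch} with $\psi(g)=f_1(g)\chi_\infty(\det g)$. For $0<\sigma<d$ define
\begin{equation}\label{bdef}
\mathcal B_\chi(u,t)=\frac{\tilde W(d-u)Z(u,\chi)I_\chi(u,t)}{\mathcal M},\qquad b_\chi(t,y)=-\frac1{2\pi i}\int_{(\sigma)}\mathcal B_\chi(u,t)y^udu .
\end{equation}

\begin{lemma}\label{Blemma}
In the strip $-\frac14\leq\re u\leq d+\frac12$ the function $u^2(u-d)\mathcal B_\chi(u,t)$ is holomorphic, and for any $A>0$ it is
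\begin{equation}\label{Bbound}
\ll_{A,\eps}\ff^\eps(1+|u|)^{-A}\big(\ff(1+|t|)\big)^{-d\re u}.
\end{equation}
The estimates \eqref{bbound} and \eqref{basymp} hold, with
\begin{equation}\label{constant}
\log\mathfrak c=\frac{\tilde W'(d)}{\tilde W(d)}+\log N-\sum_{p\notin S}\mathfrak d_p,\qquad\mathfrak d_p=\frac{\partial}{\partial u}\log\big(\Pi_p(u)\zeta_{D,p}(d-u)\big)\Big|_{u=0}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{arch}, $\zeta_D(u)I_\chi(u,t)$ is an entire multiple of
\[
\prod_{j=0}^{d-1}\zeta_\infty(u-j)\zeta(u-j)\ \prod_{\ell\in S}\prod_{j=1}^{d-1}(1-\ell^{j-u}).
\]
The first product has simple poles at $u=0,d$ and double poles at $u=1,\dots,d-1$. The second product cancels the double poles. Together with \eqref{Z} this proves the holomorphy.

The functional equation of $\zeta(u)$ gives $\mathcal G_\infty(u)\zeta_D(u)=N^{d/2-u}\zeta_D(d-u)$. Hence
\[
\mathcal B_\chi(u,t)=\mathcal M^{-1}\tilde W(d-u)N^{d/2-u}\zeta_D(d-u)\zeta^S(1+u)\ff^{-du}A(u,\chi)I_\chi^\flat(u,t).
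\]
Lemma \ref{arch} now gives \eqref{Bbound} at distance at least $\frac14$ from the integers. To cover the remaining discs, multiply by $(\ff(1+|t|))^{du}$ and use the maximum principle. The bound \eqref{bbound} follows.

Write $\mathcal B_1(u,t)=-u^{-2}\mathcal H(u)I_1^\flat(u,t)$. The values of $\mathcal V$, $\mathcal M$ and $A(0,1)$ show that $\mathcal H(0)=1$. Up to a constant factor, $\mathcal H(u)$ equals
\[
\tilde W(d-u)N^{-u}\cdot u^2\zeta^S(1-u)\zeta^S(1+u)\cdot\prod_{p\notin S}\frac{\Pi_p(u)\zeta_{D,p}(d-u)}{\zeta_p(1-u)\zeta_p(1+u)}\cdot\prod_{\ell\in S}\frac{1-2\ell^{-d}+\ell^{-d-u}}{1-\ell^{u-d}}.
\]
The even factors and the factors at $S$ have derivative zero at $u=0$. So $\mathcal H'(0)=-\log\mathfrak c$.

If $|t|^d\geq y$, then \eqref{basymp} follows from \eqref{bbound} with $\sigma=\frac14$. If $|t|^d<y$, we move the contour in \eqref{bdef} to $\re u=-\frac14$ and obtain
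\[
b_1(t,y)=\log\frac y{\mathfrak c}+\frac{\partial I_1^\flat}{\partial u}(0,t)+O\Big(\big((1+|t|)^d/y\big)^{1/4}\Big).
\]
By Lemma \ref{arch} and Cauchy's formula, the derivative is $-d\log|t/2\pi|+O(|t|^{-1})$ for $|t|\geq1$, and is $O(1)$ for $|t|\leq1$. This gives \eqref{basymp}.
\end{proof}

\subsection{The mean conductor}

The constant $\mathfrak c$ came out of a residue computation. We now identify it with the quantity predicted by Conjecture \ref{BKS}. The identity \eqref{Burnol} below is a matrix version of Burnol's description of the conductor \cite{Bu}.

\begin{lemma}\label{cond}
We have $\E\log\fq_\pi=\log(\mathfrak cQ)+o(1)$.
\end{lemma}

\begin{proof}
We regard $\E$ as an average over pairs $(L,\pi)$. By \eqref{massL}, each $L$ has weight proportional to $W([L]/Q)(1+O(Q^{-1}))$. Hence
\[
\E\log[L]=\log Q+\tilde W'(d)/\tilde W(d)+o(1).
\]
The component $L\otimes\Z_p$ equals a given lattice $L_p$ with limiting probability $\beta_p^{-1}[L_p]^{-d}$. Uniformly in $p$ and $k$, the probability that $p^k\,\|\,[L]$ is $O(p^{-k})$.

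Let $a(\pi_p)$ be the conductor exponent. The primes in $S$ contribute the factor $N$ to $\fq_\pi$. So we must show that
\begin{equation}\label{goal}
\sum_{p\notin S}\E\big(\log[L_p]-a(\pi_p)\log p\big)=\sum_{p\notin S}\mathfrak d_p+o(1).
\end{equation}

We first bound the tails. If $[L_p]=p^k$, then $\pi_p$ has a vector fixed by the principal congruence subgroup of level $p^k$, so $a(\pi_p)\leq dk$ \cite{MY}. Thus each $k\geq2$ contributes $O(kp^{-k}\log p)$. If $k=1$, then by \cite{JPS} the summand vanishes unless $\pi_p$ is unramified. In that case $\omega_L(\pi)\ll p^{-d}\omega_{L'}(\pi)$, where $L'$ is $L$ with its $p$-part removed. By \eqref{massL} the contribution is $O(p^{-d-1}\log p)$. These bounds are summable, so it suffices to compute the limit for fixed $p$ and $L_p$.

Let $\Phi=1_{K_{L_p}}$, and let $d\mu(\pi_p)$ be $\tr\pi_p(\Phi)$ times Plancherel measure. This is a probability measure. For $z$ in the Bernstein centre, apply the trace formula on $G(\Q)\R_{>0}\backslash G(\A)$ to $f\otimes z\Phi\otimes1_{K_{L'}}$. For large $Q$ only $\gamma=1$ contributes, since $\nu(1-\gamma)$ has bounded height and its numerator is divisible by $[L']$. The characters are negligible as before. So the conditional mean of $z(\pi_p)$ tends to $(z\Phi)(1)=\int z\,d\mu$.

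The same holds with $a$ in place of $z$. Indeed, each $\pi_p$ that occurs, and each tempered one, is induced from a tuple of discrete series twisted by powers $|\det|^{s_j}$ with $|\re s_j|\leq\frac12-\frac1{d^2+1}$ \cite{MSp}. Up to unramified twists only finitely many tuples occur, and $a$ depends only on the tuple. These induced representations are irreducible and generic, so they are determined by their cuspidal supports. Therefore $a$ is continuous on the compact set of cuspidal supports of the unitary ones. By the Stone--Weierstrass theorem it is a uniform limit there of elements of the Bernstein centre.

It remains to compute $\int a\,d\mu$. Let $dm(Y)=|\hat\Phi(Y)|^2dY/\int|\hat\Phi|^2$. Since $\Phi$ is supported in $K_p$, the functional equation of \cite{GJ} reads, for tempered $\pi_p$,
\[
\int\hat\Phi(g)|\det g|^{d/2+it}\pi_p(g^{-1})\,dg=\gamma(\tfrac12-it,\pi_p)\,\pi_p(\Phi).
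\]
Plancherel's formula then gives
\[
\int|\det Y|^{it}dm(Y)=\int\frac{\gamma(\frac12-it,\pi_p)}{\gamma(\frac12,\pi_p)}\,d\mu(\pi_p).
\]
We differentiate at $t=0$. The function $-(\gamma'/\gamma)(\frac12+it,\pi_p)$ is periodic in $t$, with mean $a(\pi_p)\log p$. As $\mu$ is invariant under unitary unramified twists, we obtain
\begin{equation}\label{Burnol}
\int\log|\det Y|\,dm(Y)=\log p\int a\,d\mu .
\end{equation}

Now put $J_{L_p}(u)=[L_p]^u\int|\det Y|^{-u}dm(Y)$. Then $J_{L_p}(0)=1$, and $J'_{L_p}(0)$ is the limiting conditional mean of the summand in \eqref{goal}. Applying \eqref{LFE} to the additive autocorrelation of $\Phi$, and using that $K_{L_p}$ is a group, we get
\[
\int_{K_{L_p}}|\det(1-g)|^{u-d}dg=\beta_p\,\mathcal G_p(u)[L_p]^{-u}J_{L_p}(u).
\]
After conjugation we may take $L_p=b\Z_p^d$ with $b$ diagonal and substitute $g=1-bY$. This shows that $J_{L_p}$ depends only on the rank of $\Z_p^d/L_p$, so only finitely many functions $J_{L_p}$ occur. The duality of subgroups used in Lemma \ref{recip} gives
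\[
Z_p(u,1)=\sum_{L_p}[L_p]^{u-d}\int_{K_{L_p}}|\det(1-g)|^{u-d}dg\qquad(\re u>d).
\]
Since $\mathcal G_p(u)=\zeta_{D,p}(u)/\zeta_{D,p}(d-u)$, we deduce the identity of meromorphic functions
\[
\Pi_p(u)\zeta_{D,p}(d-u)=\beta_p\sum_{L_p}[L_p]^{-d}J_{L_p}(u).
\]
Its logarithmic derivative at $u=0$ is $\mathfrak d_p=\beta_p^{-1}\sum_{L_p}[L_p]^{-d}J'_{L_p}(0)$. This proves \eqref{goal}.
\end{proof}

\section{Proofs of main theorems}

Put $T_0=X/h_0=(X/Q)^{1/d}$ and $\sigma_0=(2+\eps)/d$. One checks that $(1-1/\kappa_d)/d\leq1/12$ for every $d\geq2$. So \eqref{range} gives
\begin{equation}\label{T0}
T_0\leq X^{1/12-c},\qquad Q\geq X^{1/2}.
\end{equation}

\subsection{Proof of Theorem D}

Let $\Sigma$ and $\Sigma_*$ be the left and right sides in Lemma \ref{recip}, and split each according to $\Tr=\Tr^0+\Tr^\sharp$. By \eqref{slice},
\[
\sum_\pi\omega(\pi)\big(\lambda_\pi(m)\overline{\lambda_\pi(n)}-s_m1_{m=n}\big)=\Sigma^\sharp=\Sigma_*^\sharp+\Sigma_*^0-\Sigma^0 .
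\]
By \eqref{theta}, $\tau$ has operator norm $O(X^{2\vartheta})$ on the orthogonal complement of the characters. So Lemma \ref{tracenorm} gives
\begin{equation}\label{dualbound}
\Sigma_*^\sharp\ll X^{2\vartheta+\eps}\sum_{r\ll X/Q}r^{d-1}\Big(\frac{rQ}X\Big)^{1-d}\ll X^{2\vartheta+\eps}\Big(\frac XQ\Big)^d\ll Q^dX^{-1-c}.
\end{equation}
The last step is where the value of $\kappa_d$ is used.

On the character $\chi\circ\nu$ the function $\tau$ acts by
\[
\tau(\chi)=(mn)^{(d-1)/2}\chi(m)\overline\chi(n)\big(1+O(X^{-1})\big).
\]
Let $\iota(\chi)=\int_{G^1}f(g)\chi_\infty(\det g)\,dg$ if $(\ff,\ell_1\ell_2)=1$, and let $\iota(\chi)=0$ otherwise. By \eqref{slice} and Mellin inversion, $\chi$ contributes to $\Sigma^0$ the amount
\begin{equation}\label{orig}
\frac{\tau(\chi)\iota(\chi)}{2\pi i}\int_{(d+\frac12)}\tilde W(u-d)Q^{u-d}Z^S(u,\chi)\,du .
\end{equation}
In $\Sigma_*^0$ we may sum over all $r\geq1$, since the archimedean factor vanishes for the extra terms. We use Mellin inversion for $W$, and Fourier inversion in $\log|\det g|$ to pick out $|\det g|=m/n$. With $y=\sqrt{mn}/Q$, the contribution of $\chi$ to $\Sigma_*^0$ is then
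\begin{equation}\label{dual}
\frac{\tau(\chi)}{2\pi i}\int_{(d+\frac12)}\tilde W(d-u)y^{u-d}Z(u,\chi)\ \frac1{2\pi}\int_{-\infty}^\infty I_\chi(u,t)\Big(\frac mn\Big)^{it}dt\,du .
\end{equation}

We move both contours to $\re u=\sigma_0$. In \eqref{dual} we cross only the pole at $u=d$, by Lemma \ref{Blemma}. The same is true in \eqref{orig}, because $\zeta^S(0)=0$ makes $\zeta_D^S(u)$ holomorphic at $u=1,\dots,d-1$. Now $Z_\ell(d,\chi)=\int_{K_\ell}\chi_\ell(\nu g)\,dg$ for $\ell\in S$. So both residues equal
\[
\tau(\chi)\iota(\chi)\tilde W(0)\Res_{u=d}Z^S(u,\chi),
\]
and they cancel in $\Sigma_*^0-\Sigma^0$.

On the new line the sums over $\chi$ converge absolutely. What remains of \eqref{orig} sums to $O(X^{d-1}Q^{\sigma_0-d})$, which is within the bound \eqref{dualbound}. What remains of \eqref{dual} is
\[
-\frac{\mathcal M\,\tau(\chi)}{2\pi y^d}\int_{-\infty}^\infty b_\chi(t,y)\Big(\frac mn\Big)^{it}dt .
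\]
Finally we divide by \eqref{mass}. By \eqref{bbound} with $\sigma=\sigma_0$, the sum over $\chi$ in the theorem is $O(T_0^2X^{-1+\eps})$, even with absolute values inserted. In view of \eqref{T0}, the relative errors $O(X^{-1})$ and $O(Q^{-1/2})$ contribute $O(X^{-1-c})$. The theorem follows. We note in particular that
\begin{equation}\label{diag}
\E|\lambda_\pi(p)|^2=1+O(X^{-1/2})\qquad(X\leq p\leq4X).
\end{equation}

\subsection{Proof of Theorems A1 and A2}

For a function $g$ supported in $[X,4X]$ put
\[
P_\chi(s)=\sum_pg(p)\chi(p)p^{s-1/2}\log p,\qquad P_0(s)=\int g(y)y^{s-1/2}dy .
\]
Theorem D and \eqref{bdef} give
\begin{equation}\label{quad}
\E\Big|\sum_pg(p)\lambda_\pi(p)\log p\Big|^2=\sum_ps_p|g(p)|^2\log^2p+\mathcal T+O\bigg(X^{-1-c}\Big(\sum_p|g(p)|\Big)^2\bigg),
\end{equation}
where
\[
\mathcal T=\sum_\chi\frac1{2\pi}\int_{-\infty}^\infty\frac1{2\pi i}\int_{(\sigma)}\mathcal B_\chi(u,t)Q^{-u}P_\chi\big(\tfrac u2+it\big)\overline{P_\chi\big(\tfrac{\overline u}2+it\big)}\,du\,dt .
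\]
The abscissa $\sigma\in(0,d)$ may be chosen separately for each term. Let $\mathcal T_0$ be the term $\chi=1$ with $P_1$ replaced by $P_0$.

Take $g=1_{(x,x+h]}$, with $X\leq x\leq2X$ and $1\leq h\ll X^{1-\eps_0}$, and let
\[
\Omega(x,h)=\E\sum_{\substack{x<m,n\leq x+h\\ m\neq n\ \mathrm{prime}}}\lambda_\pi(m)\overline{\lambda_\pi(n)}\log m\log n .
\]
By \eqref{diag} and \eqref{quad}, $\Omega(x,h)=\mathcal T+O(hX^{-c})$. We claim that throughout this range both
\begin{equation}\label{Om1}
\Omega(x,h)\ll h(h/h_0)^{1/2}+hX^{-c}
\end{equation}
and
\begin{equation}\label{Om2}
\Omega(x,h)=h\Big(d\log\frac xh+\log\frac\fq x+(1-\gamma_0-\log2\pi)d\Big)+O\big(h(h_0/h)^{1/2}+hX^{-c}\big).
\end{equation}

Let $c_1>0$ be small, and suppose first that $h\leq h_0X^{-c_1}$. The large sieve gives
\[
\sum_{F\leq\ff<2F}|P_\chi(s)|^2\ll(F^2+h)hX^{2\re s-1+\eps}.
\]
We use \eqref{Bbound}, with $\sigma=(1+\eps)/d$ for $F\leq h^{1/2}$ and $\sigma=\sigma_0$ for larger $F$. This gives
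\[
\mathcal T\ll(T_0h^2+T_0^2h)X^{-1+\eps}\ll hX^{-c}.
\]
So \eqref{Om1} holds. So does \eqref{Om2}, as its main term is then $O(h\log(h_0/h))$.

Now suppose that $h\geq h_0X^{-c_1}$. The zero-free half-plane of \cite{O} and Perron's formula give
\begin{equation}\label{PNT}
\sum_{p\leq y}\chi(p)p^{it}\log p=1_{\chi=1}\frac{y^{1+it}}{1+it}+O\Big(y^{7/8+\eps}\big(\ff(1+|t|)\big)^\eps\Big).
\end{equation}
Hence, for $0\leq\re s\leq d$,
\[
P_\chi(s)-1_{\chi=1}P_0(s)\ll X^{\re s+3/8+\eps}\big(\ff(1+|s|)\big)^\eps,\qquad P_0(s)\ll\frac{X^{\re s+1/2}}{1+|s|}.
\]
We take $\sigma=\sigma_0$ for the products of two error terms, and $\sigma$ small for the cross terms, which occur only when $\chi=1$. By \eqref{T0}, if $c_1$ is small enough,
\[
\mathcal T-\mathcal T_0\ll T_0^2X^{3/4+\eps}+X^{7/8+\eps}\ll hX^{-c}.
\]

To evaluate $\mathcal T_0$, let $\eta=\log(1+h/x)$. Substituting $y=xe^v$ and integrating by parts, we have
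\[
P_0\big(\tfrac u2+it\big)=x^{(u+1)/2+it}\bigg(\int_0^\eta e^{itv}dv+O\Big((1+|u|)\,\eta\min\big\{\eta,|t|^{-1}\big\}\Big)\bigg).
\]
On the line $\sigma=1/\log X$ the error terms contribute $O(x\eta^2\log^2X)$. Putting $t=2\pi v/\eta$ in the main term, we obtain
\[
\mathcal T_0=-x\eta\int_{-\infty}^\infty\Big(\frac{\sin\pi v}{\pi v}\Big)^2b_1\Big(\frac{2\pi v}\eta,\frac xQ\Big)dv+O\Big(\frac{h^2\log^2X}X\Big).
\]
Write $\xi=x\eta^d/(\fq|v|^d)$, so that $\xi^{1/d}\asymp h/(h_0|v|)$. We have $\log^+\xi\ll\xi^{1/(2d)}$ and $\log^+\xi=\log\xi+O(\xi^{-1/(2d)})$. So \eqref{basymp} shows that, up to $O(\eta^{1/2}|v|^{-1/2})$, the value of $b_1$ here is both $O(\xi^{1/(2d)})$ and $\log\xi+O(\xi^{-1/(2d)})$. Since
\[
\int_{-\infty}^\infty\Big(\frac{\sin\pi v}{\pi v}\Big)^2dv=1,\qquad\int_{-\infty}^\infty\Big(\frac{\sin\pi v}{\pi v}\Big)^2\log|v|\,dv=1-\gamma_0-\log2\pi,
\]
and $x\eta=h(1+O(h/X))$, the claims \eqref{Om1} and \eqref{Om2} follow.

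Finally, by \eqref{diag} and \eqref{PNT}, the diagonal terms contribute
\[
\int_X^{2X}\sum_{x<p\leq x+h}\E|\lambda_\pi(p)|^2\log^2p\ dx=h\int_X^{2X}\log x\,dx+O\big(h^2+hX^{7/8+\eps}\big)
\]
to $\E\,V_\pi(X,h)$. Adding the integral of \eqref{Om1} gives Theorem A1. Adding that of \eqref{Om2}, and using Lemma \ref{cond}, gives Theorem A2.

\begin{remark}\label{rem:SW}
Suppose that $X\leq Q(\log Q)^A$ and $h\leq X(\log X)^{-3}$, with $A$ fixed. Then Theorems A1 and A2 hold with $1/\log X$ in place of $X^{-c}$, without any use of \cite{O}. Take $\sigma=3/d$. The trivial bound $\mathcal T\ll T_0^3h^2X^{-1}\log^2X$ deals with $h\leq X(\log X)^{-3A-3}$. For larger $h$, the Siegel--Walfisz theorem gives
\[
P_\chi(s)-1_{\chi=1}P_0(s)\ll_BX^{\re s+1/2}(\log X)^{-B}\big(\ff(1+|s|)\big)^{1/4}
\]
for every $B$. So $\mathcal T-\mathcal T_0\ll h/\log X$. The evaluation of $\mathcal T_0$ is unchanged, and the prime number theorem handles the diagonal.
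\end{remark}

\subsection{Proof of Theorems B1 and B2}

We have the identity
\begin{align*}
2\,\E\sum_kU\Big(\frac kH\Big)\re C_\pi(X,k)&=\frac1{H^2}\int_X^{2X}\int_0^\infty U''\Big(\frac hH\Big)\Omega(x,h)\,dh\,dx\\
&\qquad+\frac1H\int_0^\infty U'\Big(\frac hH\Big)\big(\Omega(2X,h)-\Omega(X,h)\big)dh .
\end{align*}
To check it, take a pair of primes $n<m$ and integrate over the region $x<n<m\leq x+h$. The total weight of the pair on the right is $U((m-n)/H)$ if $X<n\leq2X$, and is $0$ otherwise.

We have $\Omega(x,h)=0$ for $h<1$. By \eqref{Om1} and \eqref{Om2}, $\Omega(x,h)\ll h\log X$, so the second term is $O(H\log X)$. Inserting \eqref{Om1} in the first term gives Theorem B1.

When we insert \eqref{Om2}, the terms linear in $h$ integrate to zero. The remaining main term is
\[
-\frac{dX}{H^2}\int_0^\infty U''\Big(\frac hH\Big)h\log h\,dh=-dX\int_0^\infty U\Big(\frac hH\Big)\frac{dh}h=-X\sum_kU\Big(\frac kH\Big)\frac dk+O\Big(\frac XH\Big).
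\]
This gives Theorem B2.

\subsection{Proof of Theorem C}

Let $|t_0|\leq X$, and apply \eqref{quad} with $g(y)=y^{-1/2-it_0}\phi(\log(y/X))$. The first sum on the right is $\log X+O(1)$. Using \eqref{PNT} as before,
\[
\mathcal T-\mathcal T_0\ll T_0^2X^{-1/4+\eps}+X^{-1/8+\eps}\ll1.
\]
Here
\[
\mathcal T_0=\frac1{2\pi}\int_{-\infty}^\infty\frac1{2\pi i}\int_{(\frac14)}\mathcal B_1(u,t)\Big(\frac XQ\Big)^u\hat\phi\big(t-t_0-\tfrac{iu}2\big)\hat\phi\big(t_0-t-\tfrac{iu}2\big)\,du\,dt .
\]
When $1+|t|\leq T_0$ we move the contour to $\re u=-\frac14$, as in the proof of Lemma \ref{Blemma}. In either case the inner integral, with its factor $1/(2\pi i)$, equals
\[
-|\hat\phi(t-t_0)|^2\log^+\frac X{Q(1+|t|)^d}+O\big((1+|t-t_0|)^{-2}\big).
\]
Since $\hat\phi$ decays rapidly and $\int|\hat\phi|^2=2\pi$, it follows that
\[
\E\bigg|\sum_p\frac{\lambda_\pi(p)\log p}{p^{1/2+it_0}}\,\phi\Big(\log\frac pX\Big)\bigg|^2=\min\Big\{\log X,\ \log\big(Q(1+|t_0|)^d\big)\Big\}+O(1).
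\]
So far temperedness has not been used. If $\pi$ is tempered, then the higher prime powers and the trivial zeros contribute $O(1)$ to the explicit formula. The sum over $p$ is therefore $-\sum_{\gamma_\pi}X^{i(\gamma_\pi-t_0)}\hat\phi(\gamma_\pi-t_0)+O(1)$. The theorem follows from the Cauchy--Schwarz inequality, on integrating over $|t_0|\leq T$.

\end{document}
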